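\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\g{\gamma}

\begin{document}

\title{The hierarchy of almost convexity conditions is strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Cannon's almost convexity, Po\'enaru's condition and minimal almost convexity define three different classes of groups, even when the finite generating set may be chosen freely. We also show that for $q\geq 17$ the Baumslag--Solitar group $BS(1,q)$ is not minimally almost convex with respect to any finite generating set. This answers two questions of Cleary, Hermiller, Stein and Taback, and shows that the existence of a minimally almost convex generating set is not a commensurability invariant. Our arguments for arbitrary generating sets use elements and loops which are extremal for their length, in place of a formula for the word metric.
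\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a group with a finite generating set $X$, closed under inverses. We regard the Cayley graph as a geodesic metric space, with closed balls $B(r)$ and spheres $S(r)$ about the identity. The {\em convexity function} $c(r)$ is the least number such that any two vertices of $S(r)$ at distance at most $2$ are joined by a path in $B(r)$ of length at most $c(r)$. A path through the identity shows that $c(r)\leq 2r$. The pair $(H,X)$
\begin{itemize}
\item is {\em almost convex}, or $AC$, if $c$ is bounded (Cannon \cite{cannon});
\item satisfies {\em Po\'enaru's condition} $P(2)$ if $c(r)=o(r)$ (see \cite{poenaru,funar});
\item is {\em minimally almost convex}, or $MAC$, if $c(r)\leq 2r-1$ for all large $r$ (Kapovich \cite{kapovich}).
\end{itemize}
Each condition implies the next. Kapovich \cite{kapovich} and Riley \cite{riley} showed that the weakest already implies finite presentability and a solvable word problem.

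Cleary and Taback \cite{ct} proved that Thompson's group $F$ is not almost convex in its standard generators, and Belk and Bux \cite{bb} proved that it is not $MAC$ in those generators. Elder and Hermiller \cite{eh} studied the groups $BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle$ with the generating set $\{a,t\}$. They showed that $BS(1,2)$ is $MAC$ but not $P(2)$, and that $BS(1,q)$ is not $MAC$ for $q\geq7$. All of these results concern one generating set, and Thiel \cite{thiel} showed that almost convexity can depend on that choice. Obstructions which apply to every generating set are harder to find. Cannon, Floyd, Grayson and Thurston \cite{cfgt} ruled out $AC$ for lattices in $Sol$, and Funar \cite{funar} ruled out $P(2)$ for them. Miller and Shapiro \cite{ms} ruled out $AC$ for $BS(1,q)$.

To obtain a condition independent of the generators, Hermiller and Meier \cite{hm} considered tame combings with a linear radial tameness function. Having one is a quasi-isometry invariant, and is a consequence of $P(2)$; see \cite[\S2.3]{chst}. Cleary, Hermiller, Stein and Taback \cite{chst} constructed such combings for $F$ and for $BS(1,q)$ with $q\geq 3$. They then asked the following questions \cite[\S2.3]{chst}.
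\begin{enumerate}
\item[(Q1)] Is there a pair $(H,X)$ which satisfies $P(2)$ but is not almost convex?
\item[(Q2)] Is every group with a linear tame combing, and in particular $BS(1,q)$, minimally almost convex for some generating set?
\end{enumerate}

The answers are yes and no, respectively. In the first case the failure of almost convexity can be made independent of the generating set. Let
$$G=\langle a,b,t \mid [a,b]\text{ is central}\,\rangle .$$

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The group $G$ satisfies $P(2)$ with respect to $\{a,b,t\}$, with $c(r)=O(r^{3/4})$. For every finite generating set of $G$ we have $\limsup c(r)/\sqrt r>0$, so $G$ is never almost convex.
\item For $q\geq2$, the group $BS(1,q)$ does not satisfy $P(2)$ with respect to any finite generating set.
\item For $q\geq17$, the group $BS(1,q)$ is not minimally almost convex with respect to any finite generating set.
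\end{enumerate}
\end{theorem}

Say that a group has one of the three properties if it does so for some finite generating set.

\begin{corollary}\label{cor:main}
Both inclusions $AC\subset P(2)\subset MAC$ of classes of groups are proper. There are groups with a linear tame combing which are not $MAC$. The class $MAC$ is not closed under passing to subgroups of finite index, and so is not invariant under commensurability or quasi-isometry.
\end{corollary}

Question (Q1) also has a large supply of answers among familiar groups.

\begin{theorem}\label{thm:nil}
A finitely generated virtually nilpotent group satisfies $P(2)$ with respect to every finite generating set.
\end{theorem}

In particular, Thiel's higher Heisenberg groups with their standard generators satisfy $P(2)$ without being almost convex.

We do not decide whether $BS(1,q)$ is $MAC$ for some generating set when $3\leq q\leq16$. Nor do we decide whether $F$ is almost convex for some generating set. Our obstructions all use a distorted cyclic subgroup, and $F$ has none.

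\section{Background on convexity and on the two groups}\label{sec:background}

We write $|g|$ for word length and $d$ for the word metric. Paths in a Cayley graph are edge paths. Since $B(r)$ is a ball in the metric graph, an edge with both endpoints in $S(r)$ does not lie in $B(r)$. This is the convention of \cite{eh}. Put $\bar c(r)=\max_{s\leq r}c(s)$.

\subsection{Lowering a path}

The following lemma is a form of Cannon's argument that $AC(2)$ implies $AC(k)$.

\begin{lemma}\label{lem:lower}
Let $p$ be a path in $B(r+k)$ with endpoints in $B(r)$. Then these endpoints are joined by a path in $B(r)$ which stays within distance $k\,\bar c(r+k)$ of $p$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $k=1$. A vertex of $p$ in $S(r+1)$ is preceded and followed by vertices of $S(r)$. Replace each such subpath of two edges, and each edge with both endpoints in $S(r)$, by a path in $B(r)$ of length at most $c(r)$.
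\end{proof}

\subsection{Words in $G$}

Let $z=[a,b]$. The quotient $\bar G=G/\langle z\rangle$ is $\Z^2*\Z$, and we write $\bar g$ for the image of $g$. In this subsection lengths refer to $\{a,b,t\}$.

Killing $t$ maps $G$ onto the Heisenberg group. Hence $z$ has infinite order, and $|z^j|$ is at least a constant multiple of $\sqrt{|j|}$. In the other direction, for $j>0$ let $p=\lceil\sqrt j\,\rceil$ and write $j=pp'+i$ with $0\leq i<p$ and $p'\leq p$. Then $z^j=[a^p,b^{p'}][a^i,b]$ has length at most $6p$. Thus
\begin{equation}\label{eq:z}
|z^j|\leq12\sqrt{|j|}\qquad\text{for all }j\in\Z .
\end{equation}

A {\em syllable} of a word is a maximal subword in $a^{\pm1},b^{\pm1}$. A {\em swap} interchanges an adjacent pair of letters $a^{\pm1}$ and $b^{\pm1}$; it multiplies the value of the word by $z^{\pm1}$. A word is {\em taut} if it is freely reduced and no syllable contains both a letter and its inverse. By the normal form theorem for free products, the taut words are exactly the geodesic words of $\bar G$, and two taut words with the same image in $\bar G$ are related by swaps.

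A word of length $n$ which is not taut has a subword $sus^{-1}$, where $s$ is a letter and $u$ is either empty or a word whose letters can all be swapped with $s$. A {\em reduction} moves $s$ across $u$, using fewer than $n$ swaps, and then cancels $ss^{-1}$.

\begin{lemma}\label{lem:interval}
For $w\in G$ and $n\geq0$, the set $\{j:|wz^j|\leq n\}$ is an interval of integers.
\end{lemma}

\begin{proof}
Take words of length at most $n$ for $wz^i$ and $wz^j$. Reduce both to taut words, and pass between these by swaps. All the intermediate words have length at most $n$, and at each step the exponent of $z$ changes by at most one.
\end{proof}

\subsection{Heights and digits in $BS(1,q)$}

We identify $BS(1,q)$ with $\Z[1/q]\rtimes\Z$, where
$$(b,h)(b',h')=(b+q^hb',h+h'),\qquad a=(1,0),\quad t=(0,1).$$
We write $g=(b(g),h(g))$ and call $h(g)$ the {\em height} of $g$. The {\em digit} of an oriented edge from $g$ to $g'$ is $b(g')-b(g)$.

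Fix any finite generating set $X$. Let $m\geq1$ be the largest height of a generator. Choose a positive integer $D$ such that $|\beta|\leq D$ and $q^D\beta\in\Z$ for every $(\beta,\eta)\in X$. Then:
\begin{enumerate}
\item[(D1)] if an endpoint of an edge has height $h$, its digit has absolute value at most $Dq^h$;
\item[(D2)] if an endpoint of an edge has height at least $D$, its digit is an integer.
\end{enumerate}
If $s\in X$ has height $m$, then
\begin{equation}\label{eq:exp}
s^nas^{-n}=(q^{mn},0).
\end{equation}

\section{A special family of elements}\label{sec:family}

In this section we prove the second assertion of Theorem \ref{thm:main}(1), and Theorem \ref{thm:main}(2). As in \cite{cfgt,ms,ct}, we find two nearby points of a ball on opposite sides of a barrier. Our barrier is a distorted abelian subgroup $A$, and the element from which we start is the largest element of $A$ of a given length.

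Let $A$ be a subgroup of $H$, and let $\|\cdot\|:A\to[0,\infty)$ satisfy $\|uv\|\leq\|u\|+\|v\|$. Put
$$M(n)=\max\{\|u\|:u\in A,\ |u|\leq n\}.$$

\begin{lemma}\label{lem:barrier}
Let $R,E\geq0$ be integers and let $k=R+E+1$. Suppose that $w\in A$ has $|w|=n\geq k$ and $\|w\|=M(n)$. Let $x$ be the vertex at distance $k$ from $w$ on a geodesic from $1$ to $w$. Suppose that $g$ commutes with $w$, that $|g|\leq E$, and that every path from $x$ to $gx$ has a vertex within distance $R$ of $A$. Then
$$M(n)-M(n-1)\leq M\bigl(2k+k\,\bar c(n+E)\bigr).$$
\end{lemma}

\begin{proof}
Follow the geodesic from $x$ to $w$, then a shortest path from $w$ to $wg=gw$, and then the $g$-translate of the geodesic back to $gx$. This path lies in $B(n+E)$ and stays within $k+E$ of $w$. Its endpoints lie in $B(n-R-1)$. By Lemma \ref{lem:lower} they are joined by a path in $B(n-R-1)$ which stays within $k+E+k\bar c(n+E)$ of $w$.

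The new path comes within $R$ of some $w'\in A$. Then $|w'|\leq n-1$ and $d(w',w)\leq 2k+k\bar c(n+E)$. The conclusion follows from $\|w\|\leq\|w'\|+\|w'^{-1}w\|$.
\end{proof}

\begin{proposition}\label{prop:notAC}
For every finite generating set $X$ of $G$ we have $\limsup c(r)/\sqrt r>0$.
\end{proposition}

\begin{proof}
Take $A=\langle z\rangle$ and $\|z^j\|=|j|$. Then $M(n)$ lies between two constant multiples of $n^2$ for large $n$. Hence there is $\epsilon>0$ such that $M(n)-M(n-1)\geq\epsilon n$ for infinitely many $n$. For these $n$, the element $w=z^{M(n)}$ has length exactly $n$.

Let $P\subset\bar G$ be the set of elements whose normal form begins with a nontrivial element of $\Z^2$. Right multiplication by $\bar t^{\pm1}$ does not affect membership in $P$. Right multiplication by one of $\bar a^{\pm1},\bar b^{\pm1}$ affects it for only two elements. Writing each member of $X$ as a word in $a,b,t$, we see that only finitely many edges in the Cayley graph of $(\bar G,\bar X)$ join $P$ to its complement. So there is $R$ such that any path in $G$ whose image passes between $P$ and its complement has a vertex within $R$ of $A$.

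If $\bar x\in P$ then $\bar t\bar x\notin P$, and if $\bar x\notin P$ then $\bar a\bar x\in P$. Since $w$ is central, Lemma \ref{lem:barrier} applies with $E=\max(|a|,|t|)$ and with $g$ equal to $t$ or $a$. We obtain
$$\epsilon n\leq M\bigl(2k+k\bar c(n+E)\bigr)$$
for infinitely many $n$, with $k$ fixed. As $M$ grows quadratically, $\bar c(n+E)$ is at least a constant multiple of $\sqrt n$ for these $n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}(2).}
Take $A=\{(b,0)\}$ and $\|(b,0)\|=|b|$. By (D1) we have $M(n)\leq Dnq^{mn}$. By \eqref{eq:exp}, $M(n)$ is at least a constant multiple of $q^{n/2}$ for large $n$. Since $4/3<\sqrt q$, there are infinitely many $n$ with $M(n-1)\leq\frac34M(n)$. For such an $n$, choose $w=(b,0)$ with $|w|=n$ and $|b|=M(n)$.

Every vertex on a geodesic from $1$ to $w$ has nonnegative height. Indeed, suppose that a geodesic word for $w$ is $uv$, where $u$ has height $-j<0$. Then $vu$ represents $(q^jb,0)$, contrary to the definition of $M(n)$.

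Let $g=(1/q,0)$, which commutes with $w$, and let $x$ be any vertex on such a geodesic. As $b(gx)-b(x)$ is not an integer, (D2) shows that every path from $x$ to $gx$ has a vertex of height less than $D$. The first such vertex has height at least $-m$. It is therefore within
$$R=\max\{|t^h|:-m\leq h\leq D\}$$
of $A$. Lemma \ref{lem:barrier}, with $E=|g|$, gives
$$\tfrac14M(n)\leq M\bigl(2k+k\bar c(n+E)\bigr)$$
for infinitely many $n$. By the exponential bounds on $M$, for these $n$ the number $\bar c(n+E)$ is at least a constant multiple of $n$. \qed

\section{Po\'enaru's condition}\label{sec:poenaru}

\subsection{The group $G$}

We now complete the proof of Theorem \ref{thm:main}(1), using the generating set $\{a,b,t\}$. Given two geodesics ending at the same point, we retreat about $n^{3/4}$ steps along each. This leaves enough room inside the ball to change paths. If the geodesics are far from taut, we shorten both of them so that they end at a common central translate. If they are nearly taut, we interpolate between them.

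For a word $\g$, let $\g[k]\in G$ be the value of the word obtained by deleting its last $k$ letters.

\begin{lemma}\label{lem:close}
Let $\g$ have length at most $n$, and let $\g^*$ be obtained from it by at most $j$ reductions, the last of which may be stopped partway. If $k+2j$ is at most the length of $\g$, then
$$d(\g[k],\g^*[k])\leq2j+12\sqrt{jn}.$$
\end{lemma}

\begin{proof}
Consider one reduction, complete or not. The two truncated words differ by the motion of one letter, a possible cancellation, and the insertion or deletion of at most two letters at the end. So the second value is the first multiplied by $uz^e$, where $|u|\leq2$ and $|e|\leq n$. Since $z$ is central, after $j$ reductions the same holds with $|u|\leq2j$ and $|e|\leq jn$. Now apply \eqref{eq:z}.
\end{proof}

\begin{proposition}\label{prop:P2}
With respect to $\{a,b,t\}$, the group $G$ has $c(r)=O(r^{3/4})$.
\end{proposition}

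\begin{proof}
Let $x,y\in S(r)$ be distinct with $d(x,y)\leq2$, where $r$ is large. The Cayley graph is bipartite, so $x$ and $y$ have a common neighbor $w$ of length $r\pm1$. We may assume that $|w|=n=r+1$. Choose geodesic words $\g,\g'$ for $w$ with $\g[1]=x$ and $\g'[1]=y$. Put
$$J=\lceil9\sqrt n\,\rceil,\qquad k=\lceil500\,n^{3/4}\rceil .$$

Two vertices of $B(n-k)$ at distance at most $k/2$ are joined by a geodesic in $B(r)$; we call this a {\em jump}. By Lemma \ref{lem:close}, if $\g^*$ is obtained from $\g$ by at most $J$ reductions, there is a jump from $\g[k]$ to $\g^*[k]$. The same holds for $\g'$. The subpaths from $x$ to $\g[k]$ and from $y$ to $\g'[k]$ lie in $B(r)$. It is therefore enough to join $\g[k]$ to $\g'[k]$ in $B(r)$ by a path of length $O(k)$.

\medskip
\noindent{\it Case 1: $n-|\bar w|\geq2J$.}
We can apply $J$ successive reductions to $\g$. The result has length $n-2J$ and represents $wz^e$ for some $e$. If $|e|<2n$, then \eqref{eq:z} gives
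$$|w|\leq n-2J+12\sqrt{2n}<n,$$
which is false. So at some stage of this process we have a word $\g^*$ representing $wz^{2n}$ or $wz^{-2n}$. Each reduction uses fewer than $n$ swaps, so at least one has been completed by then. Thus $\g^*$ has length at most $n-2$. Construct $\g'^*$ from $\g'$ in the same way.

The words $\g^*$ and $\g'^*$ represent the same element. Otherwise both $wz^{2n}$ and $wz^{-2n}$ would have length at most $n-2$, and by Lemma \ref{lem:interval} so would $w$. Now jump from $\g[k]$ to $\g^*[k]$, follow $\g^*$ to its end, return along $\g'^*$ to $\g'^*[k]$, and jump to $\g'[k]$. This path lies in $B(r)$ and has length at most $3k$.

\medskip
\noindent{\it Case 2: $n-|\bar w|<2J$.}
Fewer than $J$ reductions turn $\g$ and $\g'$ into taut words $\g_0$ and $\g_1$, of length $N=|\bar w|$. They represent $wz^{e_0}$ and $wz^{e_1}$, with $|e_0|,|e_1|\leq Jn$. We will join $\g_0[k]$ to $\g_1[k]$ by a bounded number of jumps.

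All taut words for $\bar w$ have the same letters $t^{\pm1}$ in the same positions, and the same letters in each syllable. Such a word is thus determined by its {\em counting function} $\alpha$, where $\alpha(p)$ is the number of letters $a^{\pm1}$ among its first $p$ letters. A swap changes one value of $\alpha$ by one. Hence there are signs $\varepsilon_p=\pm1$, depending only on $\bar w$, such that replacing $\alpha$ by $\alpha'$ multiplies the value of the word by $z^e$, where
\begin{equation}\label{eq:area}
e=\sum_p\varepsilon_p\bigl(\alpha'(p)-\alpha(p)\bigr).
\end{equation}

Let $\alpha_0,\alpha_1$ be the counting functions of $\g_0,\g_1$, and for $0\leq s\leq1$ put
$$\alpha_s=\lfloor(1-s)\alpha_0+s\alpha_1\rfloor .$$
This function has increments $0$ or $1$, and agrees with $\alpha_0$ wherever $\alpha_0=\alpha_1$. So it is the counting function of a taut word $\g_s$ for $\bar w$. By \eqref{eq:area}, $\g_s$ represents $wz^{e_s}$ with $e_s$ within $n$ of $(1-s)e_0+se_1$. In particular $|e_s|\leq(J+1)n$.

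Suppose that $|s-s'|\leq10^{-4}$, and put $\Delta=10^{-4}k+1$. For $p\geq N-k$ we have $|\alpha_0(p)-\alpha_1(p)|\leq k$, and so $|\alpha_s(p)-\alpha_{s'}(p)|\leq\Delta$. Let $u$ and $u'$ consist of the last $k$ letters of $\g_s$ and $\g_{s'}$, and let
$$i=|\alpha_s(N-k)-\alpha_{s'}(N-k)|\leq\Delta .$$
Prefix one of $u,u'$ with $i$ letters $a^{\pm1}$ and the other with $i$ letters $b^{\pm1}$, using the signs of the syllable at position $N-k$. This gives two taut words for the same element of $\bar G$, whose counting functions differ everywhere by at most $\Delta$. Applying \eqref{eq:area} to them, we get $uu'^{-1}=vz^e$ with $|v|\leq2\Delta$ and $|e|\leq(k+\Delta)\Delta$. Since
$$\g_s[k]^{-1}\g_{s'}[k]=uu'^{-1}z^{e_{s'}-e_s},$$
the bound \eqref{eq:z} gives, for large $n$,
\begin{align*}
d(\g_s[k],\g_{s'}[k])&\leq2\Delta+12\sqrt{(k+\Delta)\Delta+2(J+1)n}\\
&\leq2\Delta+12\sqrt{3\cdot10^{-4}}\;k\ \leq\ k/2 .
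\end{align*}
Every $\g_s[k]$ lies in $B(n-k)$. Thus $10^4$ jumps take us from $\g_0[k]$ to $\g_1[k]$.
\end{proof}

Propositions \ref{prop:notAC} and \ref{prop:P2} together prove Theorem \ref{thm:main}(1).

\subsection{Nilpotent groups}

We use Pansu's theorem \cite{pansu}; see also \cite{breuillard}. If $H$ is virtually nilpotent and $d$ is any word metric, then the spaces $(H,d/r,1)$ converge as $r\to\infty$, in the pointed Gromov--Hausdorff sense, to a proper geodesic space $(Y,d_Y,e)$. This space is a Carnot group. In particular it has dilations $\delta_\lambda$ which fix $e$, multiply distances by $\lambda$, and tend pointwise to the identity as $\lambda\to1$.

\medskip
\noindent{\it Proof of Theorem \ref{thm:nil}.}
Suppose that $P(2)$ fails. Then there are $0<\epsilon<1$, radii $r_n\to\infty$, and vertices $x_n,y_n\in S(r_n)$ at distance at most $2$ which are not joined in $B(r_n)$ by any path of length at most $6\epsilon r_n$. Move $\lfloor\epsilon r_n\rfloor$ steps toward the identity from $x_n$ and from $y_n$, reaching $p_n$ and $q_n$. After passing to a subsequence, these converge to points $p,q\in Y$ with
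$$d_Y(e,p)=d_Y(e,q)=1-\epsilon,\qquad d_Y(p,q)\leq2\epsilon .$$

A geodesic $\sigma$ from $p$ to $q$ lies in the closed unit ball. Choose $\lambda<1$ so that $\delta_\lambda$ moves $p$ and $q$ by at most $\epsilon/2$. Go from $p$ to $\delta_\lambda p$ by a geodesic, follow $\delta_\lambda\sigma$, and go on to $q$ by a geodesic. This path has length at most $3\epsilon$. It lies in the ball of radius $1-\eta$, where $\eta=\min(1-\lambda,\epsilon/2)$.

Mark finitely many points along it, including its ends, with consecutive points at most $\eta$ apart. Approximate them by elements of $H$, beginning with $p_n$ and ending with $q_n$, and join consecutive elements by geodesics. For large $n$ the resulting path lies in $B(r_n)$ and has length at most $(3\epsilon+o(1))r_n$. So $x_n$ and $y_n$ are joined in $B(r_n)$ by a path of length at most $(5\epsilon+o(1))r_n$, a contradiction. \qed

\section{Minimal almost convexity and $BS(1,q)$}\label{sec:mac}

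To rule out $MAC$ we must exclude paths which save only a single edge, and we must do so without knowing the word metric exactly. The idea is to assign a real number to each loop, its flux, and to take a loop of length $L$ with the largest possible flux. As in \cite{kapovich,riley}, minimal almost convexity cuts this loop into shorter loops. Although there may be many of these, we show that two of them account for essentially all of the flux. Hence the maximal flux can at most about double when $L$ increases by one. On the other hand it grows at least like $q^{L/4}$, which is too fast when $q>16$.

Fix $q\geq17$ and any finite generating set $X$, with $m$ and $D$ as in \S\ref{sec:background}. All implied constants depend only on $q$ and $X$.

Call a vertex $(b,h)$ {\em inside} if $h\geq0$ and $b\in\Z$, and {\em outside} otherwise. A {\em gate} is an edge with one endpoint of each kind. By (D2), the endpoints of a gate have heights between $-m$ and $D+m$. By (D1), gates therefore have bounded digits.

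The {\em flux} $I(p)$ of an oriented path $p$ is the sum of the digits of those edges of $p$ which have both endpoints inside. It is additive under concatenation and changes sign under reversal. Let $f(L)$ be the largest value of $|I(\lambda)|$ over all loops $\lambda$ of length at most $L$, based anywhere. A loop without gates has flux zero. A loop of length at most $L$ with a gate has heights in a bounded range, and so has only finitely many possible digits. Thus the maximum is attained.

\begin{lemma}\label{lem:growth}
For large $L$, the number $f(L)$ is at least a constant multiple of $q^{mL/4}$.
\end{lemma}

\begin{proof}
Let $s\in X$ have height $m$. By (D2), the class of $b(s^j)$ modulo $\Z$ is eventually constant; let $\beta$ represent it. Fix words for $a$ and for $g=(1/q,0)$. Starting at $(-\beta,0)$, read the word
$$(s^nas^{-n})\;g\;(s^na^{-1}s^{-n})\;g^{-1}.$$
By \eqref{eq:exp} this is a loop, and its length is $4n+O(1)$. Apart from a bounded number of edges at bounded heights, it consists of two excursions. Along the first, $b$ is an integer, so this excursion is inside; its digits sum to $q^{mn}$. Along the second, $b\equiv1/q$ modulo $\Z$, so this excursion is outside. The flux is therefore $q^{mn}+O(1)$.
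\end{proof}

Fix $\theta$ with $2<\theta<q^{1/4}$. By Lemma \ref{lem:growth} there are infinitely many $L$ for which
\begin{equation}\label{eq:jump}
f(L)\geq\theta f(L-1).
\end{equation}
From now on $L$ is a large number satisfying \eqref{eq:jump}. We put
$$\Phi=f(L),\qquad\Phi'=f(L-1),\qquad\ell=L/4 .$$

\begin{lemma}\label{lem:loop}
There are vertices $o,x,y$, geodesics $\g_x$ and $\g_y$ of the same length $r$ from $o$ to $x$ and to $y$, and a path $\tau$ from $x$ to $y$ of length $L-2r\in\{1,2\}$, such that:
\begin{enumerate}
\item the loop $\g_x\tau\g_y^{-1}$ has flux $\pm\Phi$;
\item the heights of $o$, $x$ and $y$ are $O(\log L)$ in absolute value;
\item $\g_x$ has an inside vertex, and $\g_y$ has an outside vertex, of height at least $m\ell-O(\log L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a loop of length at most $L$ with $|I(\lambda)|=\Phi$. Its length is exactly $L$, since $\Phi>\Phi'$. Every arc of $\lambda$ of length at most $L/2$ is geodesic. Otherwise a shortcut would divide $\lambda$ into two loops of length at most $L-1$, giving $\Phi\leq2\Phi'$.

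The digits of $\lambda$ sum to zero, and its gates contribute $O(L)$. So the digits of the inside edges, and those of the outside edges, each have a sum of absolute value $\Phi+O(L)$. By (D1) and Lemma \ref{lem:growth}, $\lambda$ has an inside vertex $v$ and an outside vertex $v'$, both of height at least $m\ell-O(\log L)$.

Each of the two arcs from $v$ to $v'$ contains a gate. Choose endpoints $w$ and $w'$ of gates, one on each arc. The four arcs cut out by $v,w,v',w'$ each have length at least $\ell-O(\log L)$. Their total length is $4\ell$, so each has length $\ell+O(\log L)$.

If $L$ is even, let $x,y$ be the two neighbors of $w$ on $\lambda$, and let $o$ be the vertex opposite $w$. If $L$ is odd, let $x,y$ be the ends of an edge of $\lambda$ at $w$, and let $o$ be the vertex opposite that edge. Then $o$ is within $O(\log L)$ of $w'$, which gives (2). The vertices $v$ and $v'$ lie on different halves of $\lambda$, and we name $x$ and $y$ so that (3) holds.
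\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}(3).}
Suppose that $X$ is minimally almost convex. Translating the ball to $o$, we find a path $\sigma$ from $x$ to $y$, of length at most $2r-1$, inside the ball of radius $r$ about $o$. For each vertex $g$ of $\sigma$ choose a geodesic $\g_g$ from $o$ to $g$, using the given ones for $x$ and $y$. Write $\beta(g)=b(g)-b(o)$.

Call a vertex {\em high} if its height is at least $0.9\,m\ell$, and call an edge {\em large} if both of its endpoints are high. No gate is large. By (D1) and Lemma \ref{lem:growth}, on any path of length at most $L$ the edges which are not large have digits whose absolute values sum to $o(\Phi)$. Here and below, $o(\cdot)$ refers to $L\to\infty$.

A high vertex is at distance at least $0.8\ell$ from $o$, from $x$, from $y$, and from every gate. So a high inside vertex and a high outside vertex are at least $1.6\ell$ apart. This has two consequences.
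\begin{enumerate}
\item[(a)] A path from $o$ of length at most $r+1\leq2\ell+1$ does not contain high vertices of both kinds, as this would require length $2.4\ell$.
\item[(b)] The high vertices along $\sigma$ change from one kind to the other at most once. Two changes would require length $4.8\ell$, whereas $\sigma$ has length less than $4\ell$.
\end{enumerate}

Call a vertex $g$ of $\sigma$ {\em outer} if $\g_g$ contains a high outside vertex, and {\em inner} otherwise. By (a),
\begin{equation}\label{eq:types}
I(\g_g)=\begin{cases}\beta(g)+o(\Phi)&\text{if $g$ is inner,}\\ o(\Phi)&\text{if $g$ is outer.}\end{cases}
\end{equation}
Also by (a), a high vertex of $\sigma$ is inner if it is inside, and outer if it is outside. Lemma \ref{lem:loop}(3) shows that $x$ is inner and $y$ is outer. Then Lemma \ref{lem:loop}(1) and \eqref{eq:types} give
\begin{equation}\label{eq:ends}
|\beta(x)|=\Phi+o(\Phi),\qquad\beta(y)=\beta(x)+o(\Phi).
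\end{equation}

Call an inner vertex $g$ of $\sigma$ a {\em switch} if the next vertex $g'$ is outer. Let $e$ be the edge from $g$ to $g'$. A switch is not high: if it were, it would be inside, and $\g_{g'}$ followed by $e^{-1}$ would contradict (a). Thus $e$ is not large. Since $e$ lies in the ball of radius $r$ about $o$, the loop $\g_g\,e\,\g_{g'}^{-1}$ has length at most $2r\leq L-1$. Its flux is at most $\Phi'$ in absolute value, so \eqref{eq:types} gives
\begin{equation}\label{eq:switch}
|\beta(g)|\leq\Phi'+o(\Phi)\qquad\text{at every switch }g.
\end{equation}

Since $\Phi'<\Phi/2$, it follows from \eqref{eq:ends} and \eqref{eq:switch} that the part of $\sigma$ before the first switch contains a large edge, and so a high vertex. This vertex is inner, hence inside. In the same way, the part of $\sigma$ after the last switch contains a high vertex, which is outer and hence outside. By (b), every high inside vertex of $\sigma$ comes before every high outside vertex.

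Choose a switch $g$ between the last high inside vertex and the first high outside vertex. Before $g$ all large edges of $\sigma$ are inside, and after $g$ they are all outside. Therefore
$$I(\sigma)=\beta(g)-\beta(x)+o(\Phi),$$
and by \eqref{eq:ends} and \eqref{eq:switch},
$$|I(\sigma)|\geq\Phi-\Phi'-o(\Phi).$$
However, the loop $\sigma\tau^{-1}$ has length at most $(2r-1)+(L-2r)=L-1$, so $|I(\sigma)|\leq\Phi'+o(\Phi)$. We conclude that
$$\Phi\leq2\Phi'+o(\Phi)\leq\frac2\theta\,\Phi+o(\Phi),$$
which is false for large $L$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:main}.}
The group $G$ is in $P(2)$ but not in $AC$, by Theorem \ref{thm:main}(1). The group $BS(1,2)$ is $MAC$ with respect to $\{a,t\}$ by \cite{eh}, and is not in $P(2)$ by Theorem \ref{thm:main}(2). For $q\geq17$, the group $BS(1,q)$ has a tame combing with linear radial tameness function by \cite{chst}, and is not in $MAC$ by Theorem \ref{thm:main}(3). Finally, the subgroup $\langle a,t^5\rangle$ of $BS(1,2)$ has index $5$ and is isomorphic to $BS(1,32)$. \qed

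\begin{thebibliography}{99}

\bibitem{bb} J. Belk and K.-U. Bux, {\em Thompson's group $F$ is maximally nonconvex}, Geometric methods in group theory, Contemp. Math. 372 (2005), 131--146.

\bibitem{breuillard} E. Breuillard, {\em Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014), 669--732.

\bibitem{cannon} J. W. Cannon, {\em Almost convex groups}, Geom. Dedicata 22 (1987), 197--210.

\bibitem{cfgt} J. W. Cannon, W. J. Floyd, M. A. Grayson and W. P. Thurston, {\em Solvgroups are not almost convex}, Geom. Dedicata 31 (1989), 291--300.

\bibitem{chst} S. Cleary, S. Hermiller, M. Stein and J. Taback, {\em Tame combing and almost convexity conditions}, Math. Z. 269 (2011), 879--915; arXiv:0909.0279.

\bibitem{ct} S. Cleary and J. Taback, {\em Thompson's group $F$ is not almost convex}, J. Algebra 270 (2003), 133--149.

\bibitem{eh} M. Elder and S. Hermiller, {\em Minimal almost convexity}, J. Group Theory 8 (2005), 239--266; arXiv:1408.0322.

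\bibitem{funar} L. Funar, {\em On discrete solvgroups and Po\'enaru's condition}, Arch. Math. (Basel) 72 (1999), 81--85.

\bibitem{hm} S. Hermiller and J. Meier, {\em Measuring the tameness of almost convex groups}, Trans. Amer. Math. Soc. 353 (2001), 943--962.

\bibitem{kapovich} I. Kapovich, {\em A note on the Po\'enaru condition}, J. Group Theory 5 (2002), 119--127.

\bibitem{ms} C. F. Miller III and M. Shapiro, {\em Solvable Baumslag--Solitar groups are not almost convex}, Geom. Dedicata 72 (1998), 123--127.

\bibitem{pansu} P. Pansu, {\em Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

\bibitem{poenaru} V. Po\'enaru, {\em Almost convex groups, Lipschitz combing, and $\pi_1^\infty$ for universal covering spaces of closed 3-manifolds}, J. Differential Geom. 35 (1992), 103--130.

\bibitem{riley} T. R. Riley, {\em The geometry of groups satisfying weak almost-convexity or weak geodesic-combability conditions}, J. Group Theory 5 (2002), 513--525.

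\bibitem{thiel} C. Thiel, {\em Zur fast-Konvexit\"at einiger nilpotenter Gruppen}, Bonner Math. Schriften 234, Universit\"at Bonn, 1992.

\end{thebibliography}

\end{document}
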